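\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\vt}{\vartheta}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Subpolynomial Bohnenblust--Hille Bounds]{Subpolynomial Bohnenblust--Hille Bounds for Homogeneous Expansions on Finite Local Systems}
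\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth of the dimension-free Bohnenblust--Hille constants on
products of a $q$-point space, a setting that contains the Boolean cube and
the cyclic groups. For expansions in which every term involves exactly $d$
coordinates, we prove that the constants are at most
$\exp(C(q)\log d/\sqrt{\log\log d})$. They therefore grow more slowly than
every power of $d$. For expansions with at most $d$ coordinates per term, we
obtain $d^{1/2+o(1)}$. In both cases the best earlier power was $5/2$ on the
Boolean cube and increased with $q$. The two estimates follow from one
coefficient inequality for Walsh polynomials with bounded derivatives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Put $p_d=2d/(d+1)$. The Bohnenblust--Hille inequality \cite{BH} bounds the
$\ell_{p_d}$ norm of the coefficients of a complex $d$-homogeneous polynomial
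by a multiple of its supremum on the polydisc. The multiple does not depend on
the number of variables, and applications are governed by its growth in $d$.
An exponential bound was proved in \cite{DFOOS} and a subexponential one in
\cite{BPS}. Pellegrino and Teixeira \cite{PT} obtained polynomial growth; the
bound $d^{1/2+o(1)}$ is reported in \cite{PTHL}.

On the Boolean cube, where the constants control the learning of low-degree
functions \cite{EI}, Defant, Masty{\l}o and P\'erez \cite{DMP} proved
subexponential growth. Ivanisvili \cite{Iv} obtained the power $27$, and Slote,
Tseng and Volberg \cite{STV} lowered it to $2.943$. Cyclic groups were treated
in \cite{PR,SV}. Barbosa, N\'u\~nez-Alarc\'on, Pellegrino and Raposo
\cite{BNPR} placed these results in the following setting, and reached the
power $5/2$ on the cube.

Let $\Omega$ have $q\ge2$ points and carry the uniform probability measure.
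Let $\Phi=(\varphi_0,\dots,\varphi_{q-1})$ be an orthonormal basis of
$L_2(\Omega)$ with $\varphi_0\equiv1$. Every $f:\Omega^N\to\mathbb C$ expands as
\[
f(x)=\sum_{\alpha\in\{0,\dots,q-1\}^N}\wh f(\alpha)\prod_{j=1}^N\varphi_{\alpha_j}(x_j).
\]
Write $s(\alpha)=\#\{j:\alpha_j\ne0\}$. The function has \emph{interaction
order at most $d$} if only terms with $s(\alpha)\le d$ occur. It is
\emph{homogeneous of order $d$} if only terms with $s(\alpha)=d$ occur. Let
$\mathsf B_d^{\le}(\Omega,\Phi)$ and $\mathsf B_d^{=}(\Omega,\Phi)$ be the best
constants, uniform in $N$, in
\[
\|\wh f\,\|_{\ell_{p_d}}\le \mathsf B\,\|f\|_\infty
\]
for these two classes. Theorem~A of \cite{BNPR} bounds both constants by
$d^{3/2+2\gamma_q}$ times a power of $\log d$, where $\gamma_2=1/2$ and
$\gamma_q=q\log(q-1)/(4(q-2))$ for $q\ge3$.

This leaves open whether a positive power of $d$ is needed at all. We show that
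it is not needed for homogeneous expansions, which are the discrete counterpart
of the polynomials in the classical inequality.

\begin{theoremA}
For every $q\ge2$ there is $C(q)>0$ such that, for all $d\ge3$ and all $\Phi$,
\begin{align}
\mathsf B_d^{=}(\Omega,\Phi)&\le\exp\Bigl(\frac{C(q)\log d}{\sqrt{\log\log d}}\Bigr),\label{eq:A1}\\
\mathsf B_d^{\le}(\Omega,\Phi)&\le\sqrt d\,\exp\Bigl(\frac{C(q)\log d}{\sqrt{\log\log d}}\Bigr).\label{eq:A2}
\end{align}
\end{theoremA}

We do not decide whether either sequence is bounded, and we do not remove the
factor $\sqrt d$ from \eqref{eq:A2}.

For $2d\le p<\infty$, let $\mathsf H_{d,p}(\Phi)$ be the Hardy--Littlewood
constant of \cite{BNPR}. It is defined like $\mathsf B_d^=$, with two changes.
The coefficient exponent is $2dp/(dp+p-2d)$. Each factor
$\varphi_{\alpha_j}(x_j)$ with $\alpha_j\neq0$ is multiplied by a complex number
$r_j$, and the supremum also runs over $\|(r_j)\|_p\le1$.

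\begin{corollary}\label{cor:main}
Fix $q\ge2$. The following hold as $d\to\infty$.
\begin{enumerate}
\item If $p(d)\log d/d^2\to\infty$, then $\mathsf H_{d,p(d)}(\Phi)\le d^{o(1)}$.
\item A homogeneous $f$ of order $d$ with $\|f\|_\infty\le1$ is within $L_2$
distance $\varepsilon$ of a sum of at most $d^{o(d)}\varepsilon^{-2d}$ of its terms.
\end{enumerate}
\end{corollary}

Theorem~A is deduced from a statement on the Boolean cube. We identify
$f:\{-1,1\}^n\to\mathbb R$ with its multi-affine extension to $\mathbb C^n$. Let
$\cB_\Lambda$ be the class of such functions, in any dimension, that have degree
at most $\Lambda$ and satisfy
\begin{equation}\label{eq:class}
|\partial_{v_1}\cdots\partial_{v_k}f(z)|\le\Lambda^k
\qquad(k\ge0,\quad z,v_1,\dots,v_k\in[-1,1]^n).
\end{equation}
Here $\partial_v$ is the derivative in the direction $v$. On the cube, and on
$\Omega^N$ in general, put
\[
\cA_r(f)=\Bigl(\sum_{s(\alpha)=r}|\wh f(\alpha)|^{p_r}\Bigr)^{1/p_r}.
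\]

\begin{theoremB}
There is an absolute constant $C$ such that, for $\Lambda\ge3$ and $f\in\cB_\Lambda$,
\[
\Bigl(\sum_{r\ge1}r^2\cA_r(f)^2\Bigr)^{1/2}
\le\Lambda\exp\Bigl(\frac{C\log\Lambda}{\sqrt{\log\log\Lambda}}\Bigr).
\]
\end{theoremB}

Bounded homogeneous polynomials satisfy \eqref{eq:class} with
$\Lambda=O(d\log d)$. General ones satisfy it with $\Lambda=O(d^{3/2})$ after a
small dilation. This is the only source of the difference between
\eqref{eq:A1} and \eqref{eq:A2}.

As in \cite{PT,Iv,STV,SV,BNPR}, we lower the degree by splitting the coordinates
at random. Hypercontractivity alone charges a fixed power of $M$ for dividing
the degree by $M$. We pay $M^{o(1)}$. The argument has four parts.

\begin{itemize}
\item \textbf{Growth on a random block.} A function in $\cB_\Lambda$, restricted
to a random block of density $t$, grows in complex directions essentially like a
function of exponential type $t\Lambda$. The proof combines the sampling argument
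of Rudelson and Vershynin \cite{RV} with the idea behind Pisier's logarithmic
bound for the Rademacher projection \cite{Pisier}.

\item \textbf{Khinchine inequalities for spread coefficients.} A loss in
Khinchine's inequality caused by coordinates of small influence forces many
zeros on a suitable line. Their number is limited by the supremum norm. The line
comes from the drift decomposition of entropy, as in work of F\"ollmer
\cite{Follmer} and Marton \cite{Marton}.

\item \textbf{Coordinates of large influence.} We locate these by revealing a
small part of a random monomial, as in correlation rounding \cite{RT}, and we
freeze them first. To account for their entropy we plant the monomial in a
sparse random set. This device comes from proofs of the spread lemma
\cite{ALWZ,MNSZ}.

\item \textbf{Passage to local systems.} Restricting each coordinate to a random
pair of points reduces $\Omega^N$ to the cube. The derivative bound for
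homogeneous polynomials is due to Harris \cite{Harris}; it was used on the cube
in \cite{FHKL}.
\end{itemize}

Logarithms are natural, and $a_\pm=\max\{\pm a,0\}$. The letter $C$ denotes
absolute constants that may change from line to line. In
Sections~\ref{sec:aux}--\ref{sec:B}, $\Lambda$ exceeds a large absolute constant and
\[
L=\log\Lambda,\qquad \vt_0=\frac{L}{\sqrt{\log L}},\qquad M=\lfloor L^{1/10}\rfloor .
\]

\begin{table}[htbp]
\caption{Principal notation.}\centering
\begin{tabular}{@{}p{2.6cm}p{11.4cm}@{}}
\toprule Symbol & Meaning\\ \midrule
$\cK(J,Q)$ & Real vectors supported on $J$ with $\|v\|_\infty\le1$ and $\|v\|_2\le Q$.\\
$H$, $D$ & Shannon entropy and relative entropy.\\
$\vt$, $K$ & Logarithmic radius of a disc; $1/K$ separates small and large drifts.\\
$\omega=(A,y)$, $f_\omega$ & Free coordinates and frozen values; the restriction of $f$.\\
$\PP_t$, $P$ & Reference law of $\omega$, and the law of a pair $(\omega,S)$.\\
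$w$, $\cW$, $\cF$ & Weight and functionals of a state, \eqref{eq:w} and \eqref{eq:F}.\\
\bottomrule
\end{tabular}
\end{table}

\section*{Proof dependencies}

Lemma~\ref{lem:line} gives the two Khinchine inequalities,
Lemma~\ref{lem:veryspread} and Proposition~\ref{prop:kernels}(c). The second one
and Proposition~\ref{prop:growth} give the degree reduction,
Proposition~\ref{prop:step}. The first one handles the lowest levels
(Proposition~\ref{prop:terminal}) and the smallest coefficients
(Section~\ref{sec:small}). These three estimates prove Theorem~B, and
Section~\ref{sec:A} derives Theorem~A from it.

\section{Auxiliary results}\label{sec:aux}

\subsection{Entropy and hypercontractivity}

A law $\nu$ on a cube is identified with its density with respect to the uniform
measure. The symbols $\EE$, $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$, applied
to functions on a cube, refer to that measure. We put
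$D(\nu)=\EE\,\nu\log\nu$. A random subset \emph{has density $t$} if it contains
each element independently with probability $t$. We write
$\mu^T=\prod_{l\in T}\mu_l$.

For laws $\nu,\nu'$ and a random variable $X$, Jensen's inequality and
$\log_+a\le a$ give
\begin{equation}\label{eq:gibbs}
E_\nu X\le D(\nu\|\nu')+\log E_{\nu'}e^X,\qquad E_\nu\log_+(\nu'/\nu)\le1 .
\end{equation}
Let $S$ be a random set and $R$ an independent random set of density $t$.
Shearer's inequality states that
\begin{equation}\label{eq:shearer}
H(S\cap R\mid R)\ge tH(S).
\end{equation}
If $|S|=r$ and $T$ is a uniformly chosen $r'$-element subset of $S$, then
\begin{equation}\label{eq:han}
H(T)/r'\ge H(S)/r .
\end{equation}
To see this, apply Han's inequality to a random ordering of $S$ and use that
$(\log r!)/r$ increases. Both inequalities also hold conditionally.

Suppose that $x$ is drawn from a density $\nu$ that depends on earlier random
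variables, among them $X$ and $Z$, and that $Z$ determines the underlying cube.
Then
\begin{equation}\label{eq:info}
H(X\mid Z)\le H(X\mid Z,x)+E\,D(\nu).
\end{equation}
When $x$ is drawn in several stages, their relative entropies add.

Let $T_\rho$ multiply $\wh g(T)$ by $\rho^{|T|}$. The Bonami--Beckner inequalities
\cite[Chapters~9 and~10]{OD} state that $\|T_{\sqrt{p-1}}g\|_2\le\|g\|_p$ for
$1\le p\le2$, with the reverse inequality for $p\ge2$. They imply
$\|g\|_8\le C^m\|g\|_1$ when $\deg g\le m$. In particular,
\begin{equation}\label{eq:crude}
\EE\,\nu^2\le C^\Lambda,\quad D(\nu)\le C\Lambda
\qquad\text{if }\nu\propto|g|^p,\ 1\le p\le2,\ \deg g\le2\Lambda .
\end{equation}

The class $\cB_\Lambda$ is closed under restrictions, changes of sign and
averages. Hence, if $f\in\cB_\Lambda$, a Walsh coefficient of $f$ in some of its
variables belongs to $\cB_\Lambda$ as a function of the others. In particular
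$\partial_if\in\cB_\Lambda$. For $g\in\cB_\Lambda$, $z,v\in[-1,1]^n$ and
$\zeta\in\mathbb C$, condition \eqref{eq:class} and Taylor's formula give
\begin{equation}\label{eq:type}
\sum_i|\partial_ig(z)|\le\Lambda,\qquad |g(z+\zeta v)|\le e^{\Lambda|\zeta|}.
\end{equation}

We also use a consequence of \cite[Proposition~2.8]{BNPR}. For each $q$ there are
$B(q)$ and $C(q)$, with $B(2)=5/4$, such that every $f$ of interaction order at
most $m$ satisfies
\begin{equation}\label{eq:apriori}
\sum_{r=1}^m r^{-2B(q)}\cA_r(f)^2\le C(q)\,m^3\|f\|_\infty^2 .
\end{equation}

\subsection{Growth on a random block}

The first lemma is a variant of the symmetrization argument in \cite{RV}.

\begin{lemma}\label{lem:slot}
Let $\mathcal V\subset\mathbb R^m$ be bounded and nonempty. Let $J\subseteq[m]$ be
a random set of density at most $1/\Lambda$, and let $\varepsilon$ be a vector of
independent signs. Then
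\[
\EE\sup_{a\in\mathcal V}\sup_{v\in\cK(J,Q)}\langle a,v\rangle
\le\frac2\Lambda\sup_{a\in\mathcal V}\sup_{v\in\cK([m],Q\sqrt\Lambda)}\langle a,v\rangle
+2\,\EE\sup_{a\in\mathcal V}\langle a,\varepsilon\one_J\rangle .
\]
\end{lemma}

\begin{proof}
Let $N_*$ be the double supremum on the right. Put $\theta=N_*/(\Lambda Q^2)$ and
$\Psi(s)=\max_{|b|\le1}(sb-\theta b^2)$. The function $\Psi$ is nonnegative,
$1$-Lipschitz, and vanishes at $0$. For $v\in\cK(J,Q)$,
\[
\langle a,v\rangle\le\sum_{l\in J}\Psi(a_l)+N_*/\Lambda .
\]
If $\|v\|_\infty\le1$ and $\|v\|_2^2=c\Lambda Q^2$, then
$\langle a,v\rangle-\theta\|v\|_2^2\le N_*(\max\{1,\sqrt c\}-c)\le N_*$. Hence
$\sum_{l=1}^m\Psi(a_l)\le N_*$. Centering and symmetrization give
\[
\EE\sup_a\sum_{l\in J}\Psi(a_l)\le N_*/\Lambda+2\,\EE\sup_a\sum_{l\in J}\varepsilon_l\Psi(a_l).
\]
The contraction principle, in its form without absolute values
\cite[proof of Theorem~4.12]{LT}, allows us to replace $\Psi(a_l)$ by $a_l$ in
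the last sum.
\end{proof}

\begin{proposition}\label{prop:growth}
Let $g\in\cB_\Lambda$, let $x\in\{-1,1\}^n$, and let $B$ be a random set of density
$t$. Let $Q\ge1$ and $\ell=\log(Q\Lambda)$. There is an absolute $C_0$ such that,
if $C_0\epsilon\ell^2\le1$, then
\[
\EE\sup_{|\zeta|\le\epsilon}\ \sup_{v\in\cK(B,Q)}|g(x+\zeta v)|
\le3\exp(C_0\epsilon\ell^2t\Lambda).
\]
\end{proposition}

\begin{proof}
Fix $1\le k\le\Lambda$ and put $\rho=\min\{t/k,1/(2\Lambda)\}$. Form disjoint sets
$B_1,\dots,B_k\subseteq B$ by placing each element of $B$ in $B_i$ with
probability $\rho/t$. Since $g$ is multi-affine, every $v$ supported on $B$
satisfies
\[
\partial_v^kg(x)=(t/\rho)^k\,\EE\bigl[\partial_{v\one_{B_1}}\cdots\partial_{v\one_{B_k}}g(x)\bigm|B\bigr].
\]
We shall prove that
\begin{equation}\label{eq:slots}
\EE\sup_{v_i\in\cK(B_i,Q)}|\partial_{v_1}\cdots\partial_{v_k}g(x)|\le(C\ell^2)^k .
\end{equation}
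Since $t/\rho=\max\{k,2t\Lambda\}$, Taylor's formula then bounds the expectation in
the statement by $\sum_{k\ge0}(C\epsilon\ell^2)^k\bigl(e^k+(2t\Lambda)^k/k!\bigr)$,
which suffices.

Given the other sets, $B_i$ is a random subset of the remaining coordinates, of
density at most $2\rho\le1/\Lambda$. Apply Lemma~\ref{lem:slot} to each of the $k$
arguments in turn. For $0\le r\le k$, let $F_r(z)$ be the $(k-r)$-linear form
$\Lambda^{r-k}\nabla^{k-r}g(z)$. Let $\|\cdot\|_X$ denote the supremum of the
modulus of a form over arguments in $\cK([n],Q\sqrt\Lambda)$. The left side of
\eqref{eq:slots} is at most $4^k$ times the largest of the numbers
\[
\EE\bigl\|\partial_{\varepsilon\one_{B_1}}\cdots\partial_{\varepsilon\one_{B_r}}F_r(x)\bigr\|_X .
\]
Write $\varepsilon\one_{B_i}=x\one_{B_i^+}-x\one_{B_i^-}$ and use the polarization
formula. The expression inside the norm becomes a signed sum of at most $4^r$
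terms $G_r$, where
\[
G(\zeta)=F_r(x-\zeta x\one_J)=\sum_{i\ge0} G_i\zeta^i
\]
and $J$ is a random set of some density $\rho'\le k/(2\Lambda)$. It remains to show
that $\EE\|G_r\|_X\le(C\ell^2)^k$.

By \eqref{eq:class}, $\|G(\zeta)\|_X\le1$ for $0\le\zeta\le1$. Now let $|\zeta|=1$,
and write
\[
x-\zeta x\one_J=(1-\zeta\rho')x-\zeta(\one_J-\rho')x .
\]
The monomials in the independent centered variables $\one_J(l)-\rho'$ are
orthogonal. Hence $\EE\|G(\zeta)\|_{\HS}^2$ is unchanged if we replace the second
$\zeta$ on the right by $1$. The point then becomes
$x\one_{J^c}+(1-\zeta)\rho'x$. At this point $F_r$ has modulus at most
$e^{2\rho'\Lambda}\le e^k$ on sign vectors, by \eqref{eq:class} and Taylor's
formula. Its Hilbert--Schmidt norm is the root mean square over sign vectors, so
$\EE\|G(\zeta)\|_{\HS}^2\le e^{2k}$. Since
$\|\cdot\|_X\le e^{k\ell}\|\cdot\|_{\HS}$, we get
$\EE\|G_i\|_X\le e^{k\ell+k}$ for every $i$.

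Put $m=\lceil4k\ell\rceil$ and $\mathcal T=\sum_{i>m}2^{-i}\|G_i\|_X$, so that
$\EE\mathcal T\le1$. The Taylor polynomial of $G$ of degree $m$ has norm at most
$1+\mathcal T$ on $[0,1/2]$. V.~Markov's inequality \cite[Section~5.2]{BE} gives
$|p^{(r)}(0)|\le(2m)^{2r}\max_{[0,1/2]}|p|/r!$ for polynomials $p$ of degree at
most $m$. Applying it through linear functionals, we obtain
\[
\EE\|G_r\|_X\le2\bigl((2m)^r/r!\bigr)^2\le2(10e\ell)^{2k}.\qedhere
\]
\end{proof}

\section{Khinchine inequalities for spread coefficients}\label{sec:khin}

In this section $g\in\cB_\Lambda$ is defined on $\{-1,1\}^B$, and
$\vt\ge\vt_0$, $K\ge e^{2\vt}$.

\subsection{The drift line}

We begin with a standard estimate of Cartan type.

\begin{lemma}\label{lem:zeros}
Let $p$ be a polynomial with $p(0)\ne0$ and $|p(\zeta)|\le e^\Gamma|p(0)|$ for
$|\zeta|\le e^\vt$. Then
\[
\log|p(0)|\le8\int_{7/8}^1\log|p(s)|\,ds+C\Gamma/\vt .
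\]
\end{lemma}

\begin{proof}
Put $R=e^{\vt/2}$. By Jensen's formula, $p$ has at most $2\Gamma/\vt$ zeros $a$
with $|a|\le R$. Write $p(\zeta)=p(0)V(\zeta)\prod_a(1-\zeta/a)$. Each linear factor
has modulus at least one on $|\zeta|=e^\vt$, so $|V|\le e^\Gamma$ in that disc.
Harnack's inequality for $\Gamma-\log|V|$ on $|\zeta|<R$ gives
$\log|V|\ge-2\Gamma/(R-1)$ on $[0,1]$. Finally,
$\int_{7/8}^1\log|1-s/a|\,ds\ge-C$ for every $a\ne0$.
\end{proof}

Let $\nu$ be a law that vanishes where $g$ does, and let $x$ have law $\nu$. Order
the elements of $B$ and put
\[
u_l=E_\nu[x_l\mid x_{<l}],\qquad
\mathsf k(u)=\tfrac{1+u}2\log(1+u)+\tfrac{1-u}2\log(1-u)\ge u^2/2 .
\]
By the chain rule, $D(\nu)=E_\nu\sum_l\mathsf k(u_l)$. By \eqref{eq:gibbs},
$E_\nu[\log(1+ax_l)\mid x_{<l}]\le\mathsf k(u_l)$ whenever $a\in[-1,1]$ is
determined by $x_{<l}$. Call the step $l$ \emph{small} if $|u_l|\le1/K$, and
\emph{large} otherwise. Set
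\begin{gather*}
D^\flat=E_\nu\sum_{l\text{ small}}\mathsf k(u_l),\qquad
v_l=(u_l+|u_l|x_l)\one_{\{l\text{ small}\}},\\
\Gamma(x)=\log\max_{|\zeta|\le e^\vt}\frac{|g(x-\zeta v)|}{|g(x)|}.
\end{gather*}

\begin{lemma}\label{lem:line}
One has
\[
E_\nu\log|g|\le\log\|g\|_1+D(\nu)-\tfrac34D^\flat+\frac C\vt E_\nu\Gamma .
\]
\end{lemma}

\begin{proof}
Fix $s\in[7/8,1]$ and put $z=x-sv$. Each $v_l$ equals $0$ or $2|u_l|x_l$, so
$1-2/K\le|z_l|\le1$. Let $G$ be the multi-affine extension of $|g|$. Then
$|g(z)|\le G(z)$. The numbers $G_l=G(z_1,\dots,z_l,0,\dots,0)$ satisfy
\[
G_0=\|g\|_1,\qquad G_l=G_{l-1}(1+a_lz_l),
\]
where $a_l\in[-1,1]$ is determined by $x_{<l}$.

At a large step $z_l=x_l$, and the conditional mean of $\log(1+a_lz_l)$ is at most
$\mathsf k(u_l)$. At a small step, the conditional mean of $z_l$ has modulus at most
$(1/8+1/K)|u_l|$, and $z_l^2\ge1/2$. Since $\log(1+b)\le b-b^2/4$ for $|b|\le1$, the
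conditional mean of $\log(1+a_lz_l)$ is then at most
$2(1/8+1/K)^2u_l^2\le\mathsf k(u_l)/4$. Therefore
\[
E_\nu\log|g(x-sv)|\le\log\|g\|_1+D(\nu)-\tfrac34D^\flat .
\]
Apply Lemma~\ref{lem:zeros} to $p(\zeta)=g(x-\zeta v)$ and take expectations.
\end{proof}

We use the lemma with $\nu=|g\psi|/Z$, where $Z=\EE|g\psi|$ and $\psi$ is a real
test function. Then $D(\nu)=E_\nu\log|g\psi|-\log Z$, and the conclusion reads
\begin{equation}\label{eq:line}
\log Z\le\log\|g\|_1+E_\nu\log|\psi|-\tfrac34D^\flat+\frac C\vt E_\nu\Gamma .
\end{equation}
To estimate $E_\nu\log|\psi|$, fix $c\in\{0,1\}$ and put
\[
\Psi_l=c+\|\psi(x_{\le l},\cdot)\|_2^2,\qquad
\gamma_l=\|\partial_l\psi(x_{<l},\cdot)\|_2^2/\Psi_{l-1}.
\]
Then $\Psi_l=\Psi_{l-1}(1+a_lx_l)$, where $a_l$ is determined by $x_{<l}$ and
$|a_l|\le\min\{1,2\sqrt{\gamma_l}\}$. Consequently,
\begin{equation}\label{eq:psistep}
E_\nu[\log(\Psi_l/\Psi_{l-1})\mid x_{<l}]\le\min\{\mathsf k(u_l),\,2\sqrt{\gamma_l}\,|u_l|\}.
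\end{equation}

\subsection{Test functions with very small influences}

\begin{lemma}\label{lem:veryspread}
Let $\|\psi\|_2\le1$, $\deg\psi\le\Lambda$ and
$\max_l\|\partial_l\psi\|_2^2\le e^{-8\vt}$. Suppose that $\psi$ is linear and
$\vt\ge L$, or that $\vt\ge\Lambda^2$. Then
\[
|\langle g,\psi\rangle|^{1+C/\vt}\le C\|g\|_1 .
\]
\end{lemma}

\begin{proof}
We may assume $Z>0$. Take $K=e^{2\vt}$ and $c=1$. At a large step,
\[
\sqrt{\gamma_l}\,|u_l|\le u_l^2/\Lambda+(K\Lambda)^3\gamma_l^2\,\one_{\{\sqrt{\gamma_l}>1/(K\Lambda)\}}.
\]
By \eqref{eq:crude}, the first terms have total mean at most $C$. If $\psi$ is
linear and $\vt\ge L$, the second terms vanish. If $\vt\ge\Lambda^2$, then
Cauchy--Schwarz, \eqref{eq:crude} and hypercontractivity give
\[
\sum_lE_\nu\gamma_l^2\le C^\Lambda\sum_l\|\partial_l\psi\|_8^4
\le C^\Lambda\sum_l\|\partial_l\psi\|_2^4\le C^\Lambda e^{-8\vt},
\]
so the second terms also have total mean at most $C$. In both cases
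\eqref{eq:psistep} yields $E_\nu\log\psi^2\le D^\flat+C$.

Since $\|v\|_\infty\le2/K$, estimate \eqref{eq:type} gives
$\Gamma\le2+\log(1/|g|)$. Also $E_\nu\log\psi^2\le D(\nu)$ by \eqref{eq:gibbs}, so
$E_\nu\log(1/|g|)\le\log(1/Z)$. Now \eqref{eq:line} gives
$(1+C/\vt)\log Z\le\log\|g\|_1+C$, and $|\langle g,\psi\rangle|\le Z$.
\end{proof}

\subsection{Three ways to freeze a block}

Let $\pi$ be a law on subsets of $B$ of size at most $m$, supported where
$\wh g\ne0$. Define
\[
\log W=E_\pi\log\frac{\wh g(T)^2}{\pi(T)} .
\]
We say that a law $\nu$ on $\{-1,1\}^B$ has \emph{cost} $c\ge0$ and \emph{gain}
$\beta\ge0$ if $D(\nu)\le C\Lambda$ and there is a function $\xi$ with
\begin{equation}\label{eq:kernel}
\log\frac{g^2}{\nu}\ge\log W-c+\xi\quad\nu\text{-a.s.},\qquad
E_\nu\xi=\beta,\qquad E_\nu\xi_-\le1 .
\end{equation}
Put
\begin{equation}\label{eq:Xi}
\Xi(g,x,B)=1+\sup\{|g(x+\zeta v)|:\ |\zeta|\le2e^\vt/K,\ v\in\cK(B,K\Lambda)\}.
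\end{equation}

\begin{proposition}\label{prop:kernels}
\leavevmode
\begin{enumerate}
\item[(a)] For $0<\alpha\le3/4$, the law $\nu\propto|g|^{2/(1+\alpha)}$ has cost
$3\alpha E_\pi|T|$ and gain $\alpha D(\nu)$.
\item[(b)] There is a law of cost $0$ whose gain satisfies $D(\nu)\le2\beta+3m$.
\item[(c)] Suppose that $\pi(T)\le e^\Theta\mu^T$ for all $T$, where
$0\le\mu_l\le K^{-2}e^{-2\vt}$, $\sum_l\mu_l\le\Theta$ and $1\le m\le\Theta$. Then
there is a law of cost $0$ whose gain satisfies
\[
D(\nu)\le C\beta+\frac{C\Theta\log\vt}{\vt}+\frac C\vt E_\nu\log\frac{\Xi(g,x,B)}{|g(x)|}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The bounds on $D(\nu)$ and $E_\nu\xi_-$ required in the definition follow in each
case from \eqref{eq:crude} and \eqref{eq:gibbs}.

(a) Put $p=2/(1+\alpha)$, so that $p-1\ge e^{-3\alpha}$. Hypercontractivity and
Jensen's inequality give
\[
\|g\|_p^2\ge\sum_Te^{-3\alpha|T|}\wh g(T)^2\ge We^{-3\alpha E_\pi|T|}.
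\]
Since $g^2/\nu=\|g\|_p^2\nu^\alpha$, we can take $\xi=\alpha\log\nu$.

(b) Put $\psi=\sum_T\operatorname{sign}(\wh g(T))\sqrt{\pi(T)}\,x^T$ and
$\nu=|g\psi|/Z$. Then $\psi^2$ is a density, and
$Z\ge\langle g,\psi\rangle\ge\sqrt W$ by Jensen's inequality. Since
$g^2/\nu=Z^2\nu/\psi^2$, we can take $\xi=\log(\nu/\psi^2)$. Thus
\begin{equation}\label{eq:DX}
\beta=D(\nu\|\psi^2),\qquad D(\nu)=\beta+X,\qquad X:=E_\nu\log\psi^2 .
\end{equation}
By \eqref{eq:gibbs}, $X\le\beta+\log\EE\psi^4\le\beta+m\log9$.

(c) If $\|g\|_1^2\ge W$, take $\nu=|g|/\|g\|_1$ and $\xi=\log\nu$; then
$\beta=D(\nu)$. Otherwise take the law from (b), for which $Z\ge\|g\|_1$. Give the
coordinates independent uniform times $t_l\in[0,1]$ and order them by decreasing
time. All expectations below include this randomness.

We have $Kv/2\in\cK(B,K\Lambda)$ unless $\sum_lu_l^2>\Lambda^2$. That event has
probability at most $C/\Lambda$ by \eqref{eq:crude}. On it we use
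$|g(x-\zeta v)|\le e^\Lambda$. Hence \eqref{eq:line} gives
\begin{equation}\label{eq:flat}
\tfrac34D^\flat\le\tfrac12X+\frac C\vt\Bigl(1+E_\nu\log\frac{\Xi}{|g|}\Bigr).
\end{equation}

We next bound $X$ from above, using \eqref{eq:psistep} with $c=0$. Let
$J_s=\{l:t_l<s\}$, and let $\psi_s$ be the function on $\{-1,1\}^{J_s}$ obtained by
fixing the other coordinates at their values in $x$. Put
\[
I_s=\bigl\{l\in J_s:\|\partial_l\psi_s\|_2^2>(64K)^{-2}\|\psi_s\|_2^2\bigr\},\qquad
Y_s=\sum_{l\in I_s}\frac{\|\partial_l\psi_s\|_2^2}{\|\psi_s\|_2^2}.
\]
Then $|I_s|\le(64K)^2m$. At a large step,
\[
2\sqrt{\gamma_l}\,|u_l|\le u_l^2/32+32\gamma_l\one_{\{\gamma_l>(64K)^{-2}\}} .
\]
Put $s_1=1/\vt$. Summing \eqref{eq:psistep} over $l\notin J_{s_1}$ and integrating
over each $t_l$, we obtain
\begin{equation}\label{eq:early}
E_\nu\log\|\psi_{s_1}\|_2^2\le D^\flat+\frac{D(\nu)}{16}+32\int_{s_1}^1E_\nu Y_s\,\frac{ds}s .
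\end{equation}

Fix the times. Under the law $\psi^2$, the coordinates outside $J_s$ have density
$\|\psi_s\|_2^2$. Jensen's inequality and Cauchy--Schwarz give
\begin{align*}
E_{\psi^2}e^{\vt Y_s}&\le\EE\sum_{T\subseteq J_s}\wh{\psi_s}(T)^2e^{\vt|T\cap I_s|}\\
&\le\Bigl(\sum_T\frac{\EE\,\wh{\psi_s}(T)^4}{\mu^T}\Bigr)^{1/2}
\Bigl(\EE\sum_T\mu^Te^{2\vt|T\cap I_s|}\Bigr)^{1/2}.
\end{align*}
Terms with $\mu^T=0$ vanish and are omitted. The numbers $\EE\,\wh{\psi_s}(T)^2$
form the marginal of $\pi$ on $J_s$, so they are at most $e^{2\Theta}\mu^T$. By
hypercontractivity the first sum is at most $9^me^{2\Theta}$. The second is at most
$\exp(\Theta+64^2m)$. Hence, by \eqref{eq:gibbs},
\[
E_\nu Y_s\le(\beta+C\Theta)/\vt .
\]

For the remaining coordinates, note that
$\|h\|_4^4\le\|T_{\sqrt3}h\|_2^4\le\|h\|_2^2\|T_3h\|_2^2$ for every $h$. Using
\eqref{eq:gibbs} once more and averaging over the times, we get
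\[
E_\nu\log\frac{\psi^2}{\|\psi_{s_1}\|_2^2}
\le\beta+\log E\,\|T_3\psi_{s_1}\|_2^2\le\beta+\log(1+8s_1)^m\le\beta+\frac{8m}\vt ,
\]
where $E$ averages over the times and over uniform values outside $J_{s_1}$.
Together with \eqref{eq:early}, this gives
\[
X\le D^\flat+D(\nu)/16+C\beta+C\Theta\log\vt/\vt .
\]
Insert \eqref{eq:flat} and \eqref{eq:DX}. The coefficient of $X$ on the right
becomes $2/3+1/16<1$, and (c) follows.
\end{proof}

\section{Reduction of the degree}\label{sec:reduction}

Fix $f\in\cB_\Lambda$ and real numbers $1\le d\le\Lambda$, $\vt\ge\vt_0$ and
$0\le\tau_1\le8\vt$. Put
\[
\kappa=\Lambda/d,\qquad K=\kappa e^{2\vt},\qquad \tau=2\log\kappa+8\vt,\qquad
\lambda=e^{-\tau},\qquad\tau_0=\tau-\tau_1,
\]
and $\chi(w)=\min\{w,\frac34w-\tau_1\}$. The function $\chi$ is concave and
increasing, and
\begin{equation}\label{eq:chi}
\chi(a+b)\ge\chi(a)+\tfrac34b-\tfrac14b_- .
\end{equation}

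\subsection{States}

A restriction is a pair $\omega=(A,y)$ with $A\subseteq[n]$ and
$y\in\{-1,1\}^{A^c}$. It defines a function $f_\omega$ on $\{-1,1\}^A$. Under the
reference law $\PP_t$, the set $A$ has density $t$ and $y$ is uniform.

A \emph{state of density $t$} is a law $P$ of a pair $(\omega,S)$ such that
$S\subseteq A$ and $\wh{f_\omega}(S)\neq0$. Expectation under $P$ is written $E$. The
\emph{weight} of the state is the random variable
\begin{equation}\label{eq:w}
w=\log\frac{\PP_t(\omega)\,\wh{f_\omega}(S)^2}{P(\omega,S)} .
\end{equation}
Parseval's identity gives $Ee^w\le1$. Let $Y$ be the union of $S$ and an
independent random subset of $A$ of density $\lambda$, and put
\[
\sigma=E|S|,\qquad H=H(S\mid\omega),\qquad\wt H=H(S\mid\omega,Y).
\]
Given $(\omega,S)$, the law of $Y$ has relative entropy $\tau|S|$ with respect to a
random subset of density $\lambda$. Therefore
\begin{equation}\label{eq:floor}
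H\le\wt H+\tau\sigma .
\end{equation}
Let $E^*$ denote expectation with the density $|S|/\sigma$. We define
\begin{equation}\label{eq:F}
\cW=E^*\chi(w),\qquad
\cF=\cW+\Bigl(1-\frac1M\Bigr)\Bigl(\frac{\wt H}\sigma+\tau\Bigr)+\frac1M\,\frac H\sigma .
\end{equation}
By \eqref{eq:floor},
\begin{equation}\label{eq:sandwich}
\cW+H/\sigma\le\cF\le\cW+\wt H/\sigma+\tau .
\end{equation}

A state is \emph{regular} if $\sigma\ge1$ and the law of $|S|$ is a mixture of
binomial laws $\mathrm{Bin}(r,t)$ with $d/2<r\le d$. Their means then lie in
$[\sigma/2,2\sigma]$. Moreover $t\Lambda\le2\kappa\sigma$ and
$E|S|^2\le3\sigma^2$. Cauchy--Schwarz and $Ee^w\le1$ give $E^*w_+\le C$.

The weight will change through two operations.

\begin{lemma}\label{lem:moves}
Let $\cG$ be a random variable.
\begin{enumerate}
\item[(i)] \emph{(Freezing.)} Suppose that $\cG$ determines a number $a$ and a
function $g$, and that $T$ has conditional law $\pi$. Draw $x$ from a law $\nu$ of
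cost $c$ and gain $\beta$. If $w^-=a+\log(\wh g(T)^2/\pi(T))$ and
$w^+=a+\log(g(x)^2/\nu(x))$, then
\[
E[\chi(w^+)-\chi(w^-)\mid\cG]\ge\tfrac34\beta-c-1 .
\]
\item[(ii)] \emph{(Forgetting.)} Suppose that
$w^+=w^-+\log\bigl(P(Z\mid\cG)/\PP(Z\mid\cG)\bigr)$, where $Z$ is a random variable
and $\PP(\cdot\mid\cG)$ is any conditional law. Let $\eta$ be the relative entropy
of $P(\cdot\mid\cG)$ with respect to $\PP(\cdot\mid\cG)$. Then
\[
E[\chi(w^+)-\chi(w^-)\mid\cG]\ge\tfrac34\eta-1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), \eqref{eq:kernel} says that $w^+\ge E[w^-\mid\cG]-c+\xi$. Use
\eqref{eq:chi} and the concavity of $\chi$. For (ii), use \eqref{eq:chi} and
\eqref{eq:gibbs}.
\end{proof}

\subsection{Dividing the degree by $M$}

\begin{proposition}\label{prop:step}
For every regular state of density $t$ with $\sigma\ge ML^2$, there is a regular
state of density $t/M$, with mean size $\sigma/M$, whose functionals satisfy
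\[
\cW'\ge\cW-C,\qquad\cF'\ge\cF-C-\frac C\vt(\cF_++\cW_-).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} Put $j=\sigma/M$. Assign the elements of $A$
independently to $A'$, $A_0$ and $B$, with probabilities $1/M$, $1/M$ and $1-2/M$.
Call this partition $\Pi$. Let $\PP$ be the reference law under which $\omega$ has
law $\PP_t$, $\Pi$ is drawn in this way, and all frozen values are uniform. Put
\[
S'=S\cap A',\qquad S_0=S\cap A_0,\qquad\cG_0=(\omega,A_0,S_0),\qquad
\mu_l=P(l\in S\mid\cG_0)\quad(l\in A\setminus A_0).
\]
Split $A\setminus A_0$ into $V=\{l:\mu_l>\lambda\}$ and $U=\{l:\mu_l\le\lambda\}$. Put
$B_1=B\cap V$, $B_2=B\cap U$ and $S_i=S\cap B_i$ for $i=1,2$. We freeze $B_1$, $B_2$
and $A_0$, in this order.

First, let $\cG_1=(\omega,\Pi,S\setminus B_1)$. Define $g_1$ on $\{-1,1\}^{B_1}$ by
$\wh{g_1}(T)=\wh{f_\omega}((S\setminus B_1)\cup T)$. Draw $x_1$ from the law $\nu_1$ of
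Proposition~\ref{prop:kernels}(a), with $\alpha=32/\sigma$.

Second, let $\cG_2=(\omega,\Pi,S',S_0,x_1)$. Let $g$ be the Walsh coefficient of $f$
at $S'\cup S_0$ in the variables $A'\cup A_0$, viewed as a function of the other
variables. Fixing $y$ and $x_1$ in $g$ gives a function $g_2$ on $\{-1,1\}^{B_2}$
with $\wh{g_2}(S_2)=g_1(x_1)$. Put
\[
\theta=\log\frac{P(S_2\mid\cG_2)}{\mu^{S_2}\prod_{l\in B_2\setminus S_2}(1-\mu_l)} .
\]
Define a label $e$ as follows. Set $e=0$ if $|S'|\notin[j/4,4j]$ or
$|S_2|>4\sigma$. Otherwise set $e=1$ if $\theta>M^3\sigma$, and $e=2$ if
$\theta\le M^3\sigma$. Let $\pi$ be the law of $S_2$ given $(\cG_2,e)$. Draw $x_2$
from a law $\nu_2$ of cost $0$ and gain $\beta$, given by
Proposition~\ref{prop:kernels}(b) if $e\le1$ and by
Proposition~\ref{prop:kernels}(c) if $e=2$. In the last case the hypotheses hold
with $m=4\sigma$ and
\begin{equation}\label{eq:Theta}
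\Theta=M^3\sigma+\sum_l\mu_l+\log\frac1{P(e=2\mid\cG_2)} .
\end{equation}

Third, put $x=(y,x_1,x_2)$, $\cG_3=(A',A_0,S',S_0,x)$ and $\cG_4=(A',A_0,S',x)$.
Define $g_0$ on $\{-1,1\}^{A_0}$ by
$\wh{g_0}(T)=\wh{f_{(A'\cup A_0,x)}}(S'\cup T)$. Draw $x_0$ from the law $\nu_0$ of
Proposition~\ref{prop:kernels}(a), with $\alpha=32/j$.

The new state is the law of $(\omega',S')$, where $\omega'=(A',(x,x_0))$. It is
regular, and $E|S'|=j$. We mark its quantities with primes and write
$D_i=E\,D(\nu_i)$.

\smallskip
\emph{Step 2: the weight.} From now on $E^*$ uses the density $|S'|/j$. This does
not change $E^*\chi(w)$, and the density is determined by each of
$\cG_1,\dots,\cG_4$. Since $j\ge L^2$, Chernoff's bounds give
\begin{equation}\label{eq:chernoff}
P\bigl(|S'|\notin[j/4,4j]\text{ or }|S|>4\sigma\bigr)\le\Lambda^{-2}.
\end{equation}
With \eqref{eq:crude}, this yields $D_i\le4E^*D(\nu_i)+1$. Also $E^*|S_1|\le3\sigma$
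and $E^*|S_0|\le3j$. Consider
\begin{align*}
w&=\log\frac{\PP(\omega,\Pi)\,\wh{f_\omega}(S)^2}{P(\omega,\Pi,S)},&
w_1&=\log\frac{\PP(\omega,\Pi)\,g_1(x_1)^2}{P(\cG_1)\,\nu_1(x_1)},\\
w_2&=\log\frac{\PP(\omega,\Pi)\,2^{-|B|}\,g(x)^2}{P(\omega,\Pi,x_1,x_2,S',S_0,e)},&
w_3&=\log\frac{\PP(A',A_0,x)\,g(x)^2}{P(\cG_3)},\\
w_4&=\log\frac{\PP(A',A_0,x)\,g_0(x_0)^2}{P(\cG_4)\,\nu_0(x_0)},&
w'&=\log\frac{\PP_{t/M}(\omega')\,\wh{f_{\omega'}}(S')^2}{P(\omega',S')} .
\end{align*}
The passages $w\to w_1$, $w_1\to w_2$ and $w_3\to w_4$ are freezings, given $\cG_1$,
$(\cG_2,e)$ and $\cG_4$ respectively. The passage $w_4\to w'$ forgets $A_0$, given
$(\omega',S')$. The passage $w_2\to w_3+\log3$ forgets $(B,e)$, given $\cG_3$. In this
last passage the reference law makes $e$ uniform and makes $B$ an independent random
subset of $(A'\cup A_0)^c$ of density at most $t$. Let $\eta$ be the corresponding
relative entropy, and put $\beta^*=E^*\beta$ and $\eta^*=E^*\eta$.
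Lemma~\ref{lem:moves} gives $E^*\chi(w_2)\ge\cW-C$ and
\begin{equation}\label{eq:Wgain}
\cW'\ge\cW-C+\frac{6D_1}\sigma+\frac{6D_0}j+\frac34(\beta^*+\eta^*).
\end{equation}
This proves the first assertion.

\smallskip
\emph{Step 3: the entropies.} Put $H_0=H(S_0\mid\omega,A_0)$. By symmetry,
$H_0=H(S'\mid\omega,\Pi)$. By \eqref{eq:shearer}, the number $\Delta=MH_0-H$ is
nonnegative, and \eqref{eq:info} gives
\begin{equation}\label{eq:H}
\frac{H'}j\ge\frac H\sigma+\frac\Delta\sigma-\frac{D_1+D_2+D_0}j .
\end{equation}

For $\wt H$, note that $Y\cap A'$ has the law required in the definition of
$\wt H'$. The chain rule gives
\[
\wt H\le H(S_0\mid\omega,A_0,Y)+H(S\cap V\mid\cG_0,Y)+H(S\cap U\mid\cG_0,Y).
\]
By symmetry and \eqref{eq:info}, the first term is at most $\wt H'+D_1+D_2+D_0$. The
second is at most $E|Y\cap V|\le\sigma+\lambda E|V|\le2\sigma$. The third is at most
$H(S\cap U\mid\cG_0,Y,B_1,x_1)+D_1$.

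The law $\nu_1$ depends only on $(\omega,B_1,S\setminus B_1)$. Hence, given $\cG_0$,
the set $A'\cap U$ has density $1/(M-1)$ in $U$ and is independent of
$(S,Y,B_1,x_1)$. Now \eqref{eq:shearer} and \eqref{eq:info} give
\[
H(S\cap U\mid\cG_0,Y,B_1,x_1)\le(M-1)H(S'\mid\cG_0,Y,\Pi,x_1)\le(M-1)(\wt H'+D_2+D_0).
\]
Adding the three terms, we obtain
\begin{equation}\label{eq:Ht}
\frac{\wt H'}j\ge\frac{\wt H}\sigma-2-\frac{2D_1}\sigma-\frac{D_2+D_0}j .
\end{equation}
Thus $D_1$ is divided by $\sigma$ and not by $j$. Combining
\eqref{eq:Wgain}--\eqref{eq:Ht} yields
\begin{equation}\label{eq:Fgain}
\cF'\ge\cF-C+\frac{3D_1}\sigma+\frac34(\beta^*+\eta^*)+\frac{\Delta}{M\sigma}-\frac{D_2}j .
\end{equation}

\smallskip
\emph{Step 4: the labels $0$ and $1$.} It remains to estimate $D_2$. By
\eqref{eq:chernoff} and \eqref{eq:crude}, the label $0$ contributes at most $1$. On
the other labels $|S'|\ge j/4$, so $E[\beta\one_{\{e\ge1\}}]\le4\beta^*$.

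Let $\mathsf h$ be the binary entropy function, and put
\[
h_l=H\bigl(\one_{\{l\in S\}}\bigm|\omega,\,A_0\setminus\{l\},\,S_0\setminus\{l\}\bigr).
\]
The chain rule gives $H_0\ge\frac1M\sum_lh_l$, while
$E\sum_{l\in A\setminus A_0}\mathsf h(\mu_l)=(1-\frac1M)\sum_lh_l$. Hence
\[
E\sum_{l\in A\setminus A_0}\mathsf h(\mu_l)-H(S\mid\cG_0)\le(M-1)H_0-(H-H_0)=\Delta .
\]
By \eqref{eq:info} and subadditivity,
\[
H(S_2\mid\cG_2)\ge H(S\mid\cG_0)-E\sum_{l\in A\setminus(A_0\cup B_2)}\mathsf h(\mu_l)-D_1 .
\]
Therefore $E\theta=E\sum_{l\in B_2}\mathsf h(\mu_l)-H(S_2\mid\cG_2)\le\Delta+D_1$.
Since $E\theta_-\le1$, Markov's inequality gives
\[
P(e=1)\le\frac{\Delta+D_1+1}{M^3\sigma}.
\]
So the label $1$ contributes at most $8\beta^*+12(\Delta+D_1+1)/M^3$ to $D_2$.

\smallskip
\emph{Step 5: the label $2$.} We estimate the terms in
Proposition~\ref{prop:kernels}(c). By \eqref{eq:Theta},
$E[\Theta\one_{\{e=2\}}]\le2M^3\sigma$.

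Next, $\Xi(g_2,x_2,B_2)\le\Xi:=\Xi(g,x,B)$. Both $g$ and $x$ are determined by
$\cG_3$. Apply Proposition~\ref{prop:growth} under the reference law of $B$, with
$Q=K\Lambda$ and $\epsilon=2e^{-\vt}/\kappa$. Since $\ell\le2\vt+2L$ and
$\vt\ge\vt_0$, we have $C_0\epsilon\ell^2\le e^{-\vt/2}/\kappa$. The logarithm of the
reference mean of $\Xi$ is therefore at most $\log4+2\sigma e^{-\vt/2}\le j$. By
\eqref{eq:gibbs}, $E[\log\Xi\mid\cG_3]\le\eta+j$, and hence
\[
E[\one_{\{e=2\}}\log\Xi]\le4\eta^*+j .
\]

Finally, the definition of $w_2$ gives
\[
\log\frac1{g(x)^2}=-w_2+\log\frac{\PP(\omega,\Pi)2^{-|B|}}{P(\omega,\Pi,x_1,x_2)}
+\log\frac1{P(S',S_0,e\mid\omega,\Pi,x_1,x_2)} .
\]
The positive part of the middle term has mean at most $1$. The last term is
nonnegative and has mean at most $2H_0+\log3$. Since $Ee^{w_2}\le3$, we have
$E^*(w_2)_+\le C$. With $E^*w_2\ge E^*\chi(w_2)\ge\cW-C$, this gives
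$E^*(w_2)_-\le\cW_-+C$. As $H_0=j(H+\Delta)/\sigma$,
\[
E\Bigl[\one_{\{e=2\}}\log\frac1{g(x)^2}\Bigr]\le C+4\cW_-+2j\,\frac{H+\Delta}\sigma .
\]

Collecting the three labels, we find
\[
\frac{D_2}j\le C+\frac{C(\beta^*+\eta^*)}j+\frac{C(\Delta+D_1)}{M^2\sigma}
+\frac{CM^4\log\vt}\vt+\frac C\vt\Bigl(\cW_-+\frac{H+\Delta}\sigma\Bigr).
\]
For large $\Lambda$ we have $M^4\log\vt\le\vt$, and the terms containing $\beta^*$,
$\eta^*$, $D_1$ and $\Delta$ are absorbed by the gains in \eqref{eq:Fgain}. Since
$H/\sigma\le\cF_++\cW_-$ by \eqref{eq:sandwich}, the second assertion follows.
\end{proof}

\subsection{The lowest levels}

For a state in which $|S|=r\ge1$ almost surely, put
\[
\mathcal E=E\chi(w)+\wt H/r+\tau .
\]
Note that $E\chi(w)\le Ew\le0$.

\begin{lemma}\label{lem:two}
If $|S|=r\in\{1,2\}$ and $t\Lambda\le2\kappa ML^2$, then
\[
\mathcal E\le\tau_0+C\log L+\frac C\vt\bigl(L-E\chi(w)\bigr).
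\]
\end{lemma}

\begin{proof}
Let $r=2$, and let $(i,l)$ be a random ordering of $S$. Given $\omega$, write
$\mu(i)$ for the law of $i$ and $\mu(l\mid i)$ for the conditional law of $l$. Put
$\ell_i=\log(1/\mu(i))$ and
\[
g_i=\partial_if_\omega,\qquad s(\omega)=1+\sum_{i\in A}\|g_i\|_1 .
\]
Since $|\partial_if|\le1$, Jensen's inequality and \eqref{eq:type} show that the
$\PP_t$-mean $\overline{s^2}$ of $s^2$ is at most $C(1+t\Lambda)^2$. Below,
$\mathcal R$ denotes nonnegative random variables with mean at most $C$. For example,
$w\le\mathcal R$.

Let $\psi_i=\sum_l\operatorname{sign}(\wh{g_i}(l))\sqrt{\mu(l\mid i)}\,x_l$, where the
sum runs over some set of admitted indices $l$. Put $c_i=\langle g_i,\psi_i\rangle$,
and suppose that
\begin{equation}\label{eq:ci}
c_i^{1+\delta}\le C\sqrt L\,\|g_i\|_1\qquad\text{for all $\omega$ and $i$}.
\end{equation}
Each of the three variables
\[
\frac{|\wh{g_i}(l)|\,\one_{\{l\text{ admitted}\}}}{c_i\sqrt{\mu(l\mid i)}},\qquad
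\frac{c_i^{1+\delta}}{C\sqrt L\,s\,\mu(i)},\qquad
\frac{\PP_t(\omega)\,s^2}{P(\omega)\,\overline{s^2}}
\]
has mean at most one. We have
\[
w=\log\frac{\PP_t(\omega)}{P(\omega)}+\log\frac{\wh{g_i}(l)^2}{2\mu(i)\mu(l\mid i)} .
\]
Substituting the three variables shows that, whenever $l$ is admitted,
\begin{equation}\label{eq:pointwise}
w+(1-2\delta)\ell_i\le b+\mathcal R,\qquad b:=2\log\kappa+C\log L .
\end{equation}

There are two choices for which \eqref{eq:ci} holds.
\begin{itemize}
\item All $l$ are admitted and $\delta=1/L$. Indeed, hypercontractivity gives
$c_i\le\delta^{-1/2}\|g_i\|_{1+\delta}$, and $|g_i|\le1$.
\item The indices with $\mu(l\mid i)\le\lambda$ are admitted and $\delta=C/\vt$. For
$\vt\ge L$ this is Lemma~\ref{lem:veryspread}. For $\vt<L$ the argument for the first
choice applies.
\end{itemize}
The first choice gives $E\ell_i\le C(L-E\chi(w))$. With $w\le\mathcal R$ and
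$b\le3L$, it also gives
\begin{equation}\label{eq:half}
\tfrac78w+\tfrac12\ell_i\le\tfrac12b+\mathcal R .
\end{equation}
All these estimates hold for both orderings of $S$.

To estimate $\wt H$, put
\[
m(i,l)=\min\Bigl\{1,\frac{\mu(i)}\lambda\Bigr\}\min\Bigl\{1,\frac{\mu(l)+\mu(l\mid i)}\lambda\Bigr\}.
\]
The sum of $m$ over ordered pairs of distinct elements of $Y$ has mean at most $12$.
Predicting $S$ from $(\omega,Y)$ in proportion to $m$ therefore gives
\[
\wt H\le C-E\log\max\{m(i,l),m(l,i)\}.
\]
So it suffices to bound the mean of
$\mathcal C=\chi(w)+\tau-\frac12\log\max\{m(i,l),m(l,i)\}$. Observe that
$\chi(w)+\tau\le\tau_0+\mathcal R$.

Suppose that $\mu(l\mid i)>\lambda$ for one of the orderings. Then
$\mathcal C\le\chi(w)+\frac12\tau+\frac12\max\{\ell_i,\tau\}$. Since
$\chi(w)+\frac12\tau\le\frac78w+\frac12\tau_0$, estimate \eqref{eq:half} gives
$\mathcal C\le\max\{b,\tau_0\}+\mathcal R$.

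Otherwise
$\mathcal C\le\chi(w)+\frac12\max\{\ell_i,\tau\}+\frac12\max\{\ell_l,\tau\}$, and the
second choice applies to both orderings. It gives
\[
\mathcal C\le\max\{b,\tau_0\}+\mathcal R+C(\ell_i+\ell_l)/\vt .
\]
Taking expectations proves the lemma for $r=2$, because $\tau_0\ge2\log\kappa$.

For $r=1$ and $S=\{i\}$, use $c_i=|\wh{f_\omega}(i)|\le\|g_i\|_1$. The same
computation gives $w+\ell_i\le b+\mathcal R$ and $\wt H\le E(\ell_i-\tau)_++C$. Hence
$\mathcal E\le\max\{b,\tau_0\}+C$.
\end{proof}

\begin{proposition}\label{prop:terminal}
Every regular state with $\sigma\le ML^2$ satisfies
\[
\cF\le\tau_0+C\log^2L+\frac C\vt(L+\cW_-).
\]
\end{proposition}

\begin{proof}
Consider first a state with $|S|=r\ge3$, and put $r'=\lceil r/2\rceil$. Choose a
subset $A'\subseteq A$ of density $1/2$, conditioned on $S'=S\cap A'$ having $r'$
elements. The conditioning event has probability at least $1/(r+1)$. So adjoining
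$A'$ to the data, with the unconditioned law as reference, lowers $w$ by at most
$\log(r+1)$.

Freeze $A\setminus A'$ by Proposition~\ref{prop:kernels}(a) with $\alpha=4/(3r')$, and
then forget $A$. Lemma~\ref{lem:moves} gives a state of density $t/2$ with
\[
E\chi(w')\ge E\chi(w)-C\log r+E\,D(\nu)/r' .
\]
Given $(\omega,S,S')$, the law of $A'$ has relative entropy $r\log2$. Hence
\eqref{eq:han} and \eqref{eq:info} give
\[
\wt H'\ge\frac{r'}r\wt H-r\log2-E\,D(\nu).
\]
Thus $\mathcal E$ and $E\chi(w)$ both decrease by at most $C\log r$. Repeat until
$r=2$ and apply Lemma~\ref{lem:two}. For every $r\ge1$ we obtain
\begin{equation}\label{eq:fixedr}
\mathcal E\le\tau_0+C\log L+C\log^2(2r)+\frac C\vt\bigl(L-E\chi(w)\bigr).
\end{equation}

Now condition the given regular state on $|S|=r$. The conditioned state has weight
$w+\log P(r)$; denote its functionals by $\mathcal E_r$ and $\wt H_r$. We have
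\[
\wt H\le H(|S|)+\sum_rP(r)\wt H_r,\qquad H(|S|)\le2\sigma .
\]
Since $E^*|S|\le3\sigma$, also $E^*\log(1/P(|S|))\le C\log L$ and
$E^*\log^2(2|S|)\le C\log^2L$. By \eqref{eq:sandwich},
\[
\cF\le\sum_{r\ge1}\frac{rP(r)}\sigma\,\mathcal E_r+C\log L .
\]
Inserting \eqref{eq:fixedr} completes the proof.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

\subsection{Classes of coefficients}

The classes $\cB_\Lambda$ increase with $\Lambda$, so we may assume that $\Lambda$ is
large. By \eqref{eq:apriori}, $\sum_r\cA_r(f)^2\le\Lambda^6$.

Divide the levels into the ranges $d/2<r\le d$, where $d=2^{-k}\Lambda\ge1$. Within a
range, divide the nonzero coefficients according to the value of
\[
h(S)=\frac1{|S|+1}\log\frac1{\wh f(S)^2}.
\]
The first class is $h<20L$. The intermediate classes are $h_*\le h<2h_*$, where
$h_*=20\cdot2^kL\le\Lambda^4$. The last class contains the remaining coefficients,
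for which $h\ge\Lambda^4$. There are at most $CL^2$ classes in all.

Fix a class, and put $\kappa=\Lambda/d$. Let $a_r$ be the $\ell_{p_r}$ norm of its
coefficients at level $r$, and let $\mathfrak m=\sum_ra_r^2$. By the triangle
inequality, Theorem~B follows once we show that
\begin{equation}\label{eq:goal}
\log\mathfrak m\le2\log\kappa+C\vt_0 .
\end{equation}
Removing the levels with $a_r^2<1/\Lambda$ lowers $\mathfrak m$ by at most one. We do
so, and we assume that $\mathfrak m\ge1$. For $S$ in the class with $|S|=r$, put
\[
\pi_r(S)=\frac{|\wh f(S)|^{p_r}}{a_r^{p_r}},\qquad
P^*(S)=\frac{a_r^2}{\mathfrak m}\,\pi_r(S),\qquad
u(S)=\log\frac{\wh f(S)^2}{P^*(S)} .
\]
Then $P^*$ is a probability law, and direct computation gives
\begin{equation}\label{eq:u}
u(S)=\log\mathfrak m+\frac1r\log\pi_r(S),\qquad|u(S)+h(S)|\le7L .
\end{equation}

\subsection{The first and intermediate classes}

For the first class take $\vt=\vt_0$ and $\tau_1=0$. For an intermediate class take
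$\vt=h_*/100$ and $\tau_1=8\vt$. In both cases $\tau_0\le2\log\kappa+8\vt_0$.

Consider the state of density $1$ with $P(S)\propto P^*(S)/|S|$. It is regular, and
its expectation $E^*$ is the expectation under $P^*$. Its weight satisfies
$|w-u|\le\log2$. Also
\[
\frac H\sigma\ge\frac1\sigma\sum_rP(r)H(\pi_r)=-E^*\frac{\log\pi_{|S|}(S)}{|S|} .
\]
By \eqref{eq:u}, $E^*w+H/\sigma\ge\log\mathfrak m-1$.

In the first class, $\chi(w)=w-\frac14w_+$ and $E^*w_+\le C$. In an intermediate
class, $w\le-h_*/2\le-4\tau_1$, so $\chi(w)=w$. In both cases \eqref{eq:sandwich} and
\eqref{eq:u} give
\[
\cF\ge\log\mathfrak m-C,\qquad\cW\ge-C(\vt+L).
\]

Apply Proposition~\ref{prop:step} as long as $\sigma\ge ML^2$. There are at most
$CL/\log L$ applications, so $\cW\ge-C(\vt+L)$ throughout. Since
$L/\vt\le\sqrt{\log L}$, each application gives
\[
\cF'\ge\cF-C\cF_+/\vt-C\sqrt{\log L}.
\]
The right side increases with $\cF$, and the initial lower bound is at most $6L$.
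Hence each application lowers that bound by at most $C\sqrt{\log L}$. The final state
satisfies $\cF\ge\log\mathfrak m-C\vt_0$. Proposition~\ref{prop:terminal} gives
$\cF\le2\log\kappa+C\vt_0$, and \eqref{eq:goal} follows.

\subsection{The last class}\label{sec:small}

Here $u\le-\Lambda^4/2$, and no restrictions are needed. Put
\[
\mu_i=P^*(i\in S),\qquad\mu_{l|i}=P^*(l\in S\mid i\in S).
\]
For each $i$ with $\mu_i>0$, let $\mathcal S_i$ be a family of sets from the class
that contain $i$. Define
\[
\psi_i=\sum_{S\in\mathcal S_i}\operatorname{sign}(\wh f(S))\sqrt{P^*(S)/\mu_i}\;x^{S\setminus\{i\}} .
\]
Then $\|\psi_i\|_2\le1$ and
\begin{equation}\label{eq:dual}
E^*\sum_{i:\,S\in\mathcal S_i}\bigl(e^{u(S)}/\mu_i\bigr)^{1/2}=\sum_i\langle\partial_if,\psi_i\rangle .
\end{equation}

First let $\mathcal S_i$ contain every set of the class that contains $i$. Since
$\|\partial_if\|_2\le C^\Lambda\|\partial_if\|_1$, the right side of \eqref{eq:dual} is
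at most $C^\Lambda$ by \eqref{eq:type}. We also have
\[
E^*\frac{\mu^S}{P^*(S)}\le e^d,\qquad
E^*\sum_{\substack{i,l\in S\\ i\ne l}}\frac{\mu_{l|i}\,\mu^{S\setminus\{l\}}}{P^*(S)}\le d^2e^d .
\]
By \eqref{eq:u}, $P^*(S)\le(e^u/\mathfrak m)^{r}$, where $r=|S|$. Markov's inequality
therefore gives an event $\mathcal O$ of $P^*$-probability at least $1/2$ on which,
for all distinct $i,l\in S$,
\begin{equation}\label{eq:event}
\mu_i\ge C^{-\Lambda}e^u,\qquad\mu^S\le(Ce^u/\mathfrak m)^r,\qquad
\mu_{l|i}\,\mu^{S\setminus\{l\}}\le(Ce^u)^r .
\end{equation}
On $\mathcal O$, these inequalities bound both $\mu_i$ and $\mu_{l|i}$ by
$C^{\Lambda^2}e^u$. Hence
\begin{equation}\label{eq:good}
\mu_i\le e^{-16\Lambda^2},\qquad\mu_{l|i}\le\mu_i^{1/2}\quad(l\in S\setminus\{i\}).
\end{equation}

Now let $\mathcal S_i$ consist of the sets containing $i$ for which \eqref{eq:good}
holds. If $\mathcal S_i$ is nonempty, Lemma~\ref{lem:veryspread} applies to
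$\partial_if$ and $\psi_i$ with $\vt=\frac1{16}\log(1/\mu_i)$. It shows that
$\langle\partial_if,\psi_i\rangle$ is at most $\mu_i^2$ or at most
$C\|\partial_if\|_1$. So the right side of \eqref{eq:dual} is at most $C\Lambda$.

On $\mathcal O$, the sum on the left side of \eqref{eq:dual} contains every
$i\in S$. By the arithmetic--geometric mean inequality and \eqref{eq:event}, it is at
least $r\sqrt{\mathfrak m/C}$. Since $r>d/2$, we obtain $\mathfrak m\le C\kappa^2$.
This proves \eqref{eq:goal} for the last class and completes the proof of Theorem~B.

\section{Theorem A and its consequences}\label{sec:A}

Let $f:\Omega^N\to[-1,1]$ have interaction order at most $d$. Let $f_S$ be the sum of
the terms of its expansion with active coordinate set $S$, and put
\[
\mathcal N_r=\Bigl(\sum_{|S|=r}\|f_S\|_2^{p_r}\Bigr)^{1/p_r}.
\]
Each $f_S$ with $|S|=r$ has at most $(q-1)^r$ coefficients, so
$\cA_r(f)\le\sqrt{q-1}\,\mathcal N_r$. For $a,b\in\Omega^N$, define $f_{a,b}$ on
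$\{-1,1\}^N$ by evaluating $f$ at the point whose $j$th coordinate is $a_j$ if
$z_j=1$, and $b_j$ if $z_j=-1$. Its degree is at most $d$.

\subsection{Restriction to pairs of points}

Part (i) of the next lemma is Harris' inequality \cite{Harris}, and part (ii) is a
form of Bernstein's inequality. We include the proofs.

\begin{lemma}\label{lem:bernstein}
\leavevmode
\begin{enumerate}
\item[(i)] If $f$ is homogeneous of order $d$, then $f_{a,b}\in\cB_\Lambda$ with
$\Lambda=Cqd\log(ed)$.
\item[(ii)] In general, $T_{1-1/(2d)}f_{a,b}\in\cB_\Lambda$ with $\Lambda=Cd^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that a polynomial satisfies $|p(s)|\le(1+|s|)^d$ on $\mathbb R$. The
Poisson integral in the two half-planes gives
$\log|p(\zeta)|\le Cd|\zeta|\log(e/|\zeta|)$ for $|\zeta|\le1$. Cauchy's estimate on
the circle of radius $1/(d\log(ed))$ then gives $|p'(0)|\le Cd\log(ed)$.

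Let $\mathsf u$ be the uniform measure on $\Omega$. For signed measures $\eta_j$ of
total mass zero, put $F(\eta)=\int f\,d\bigotimes_j(\mathsf u+\eta_j)$. This polynomial
is $d$-homogeneous. It is bounded by one on the convex set
$\mathcal D=\{\eta:\mathsf u+\eta_j\ge0\text{ for all }j\}$. If $\eta\in\mathcal D$ and
$\pm\varrho\in\mathcal D$, then $\eta+s\varrho\in(1+|s|)\mathcal D$ for real $s$. Hence
$|\partial_\varrho F|\le Cd\log(ed)$ on $\mathcal D$. The derivative is again
homogeneous, so the estimate can be iterated.

For $z\in[-1,1]^N$, the value $f_{a,b}(z)$ is a value of $F$ on $\mathcal D$. A
direction $v\in[-1,1]^N$ corresponds to $q\varrho/2$, where
$\varrho_j=v_j(\delta_{a_j}-\delta_{b_j})/q$ and $\pm\varrho\in\mathcal D$. This proves
(i).

(ii) Let $z$ be real with $\|z\|_\infty\le1-1/(2d)$, and let $\xi\in\mathbb C^N$.
Write $z_j+\xi_j=\cos(\theta_j+i\varsigma_j)$ with real $\theta_j,\varsigma_j$. Then
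$|\varsigma_j|\le C\sqrt d\,|\xi_j|$. For $|\xi_j|\le1/(4d)$ this follows by
differentiating $\arccos$. Otherwise it follows from $\cosh\varsigma_j\le1+|\xi_j|$.

The function $s\mapsto f_{a,b}\bigl((\cos(\theta_j+s\varsigma_j))_j\bigr)$ has
exponential type at most $d\max_j|\varsigma_j|$ and is bounded by one on $\mathbb R$.
The Phragm\'en--Lindel\"of principle at $s=i$ gives
\[
|f_{a,b}(z+\xi)|\le\exp(Cd^{3/2}\|\xi\|_\infty).
\]
Cauchy's estimate in $k$ directions, each with radius $d^{-3/2}$, yields
\eqref{eq:class}.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $a,b$ be independent and uniform on $\Omega^N$. For $2\le k\le d$,
\[
\sum_{r\ge k}2^{-r}\binom rk\mathcal N_r^2\le e^{C(q)d/k}\,\EE\,\cA_k(f_{a,b})^2 .
\]
\end{lemma}

\begin{proof}
For $|T|=k$ put $c_{T,r}^2=2^{-r}\sum_{S\supseteq T,\,|S|=r}\|f_S\|_2^2$. Let $S$ have
the law proportional to $\|f_S\|_2^{p_r}$ on sets of size $r$, and let $T$ be a
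uniformly chosen $k$-element subset of $S$. Then
\[
\log\mathcal N_r^2=E\log\|f_S\|_2^2+(1+1/r)H(S).
\]
We have $H(S)=H(S\mid T)+H(T)-\log\binom rk$. Jensen's inequality gives
$E\log\|f_S\|_2^2+H(S\mid T)\le E\log(2^rc_{T,r}^2)$. With \eqref{eq:han} and Jensen's
inequality again,
\[
\log\Bigl(2^{-r}\binom rk\mathcal N_r^2\Bigr)\le E\log c_{T,r}^2+(1+1/k)H(T)
\le\log\|(c_{T,r})_T\|_{p_k}^2 .
\]

If $\varphi$ has mean zero on $\Omega$, then $(\varphi(a)\pm\varphi(b))/2$ has mean
zero and squared norm $\|\varphi\|_2^2/2$ on $\Omega^2$. Consequently
$\wh{f_{a,b}}(T)$, as a function on $(\Omega^2)^N$, has interaction order at most $d$
and squared $L_2$ norm $\sum_rc_{T,r}^2$. By \cite[Lemma~2.3]{BNPR}, such a function
satisfies $\|\cdot\|_2\le(p-1)^{-\gamma d}\|\cdot\|_p$ for $1<p\le2$, with
$\gamma=\gamma_{q^2}$. Take $p=p_k\le2$. Minkowski's inequality gives
\[
\sum_r\|(c_{T,r})_T\|_{p}^2\le\Bigl(\sum_T\|\wh{f_{a,b}}(T)\|_{L_2}^{p}\Bigr)^{2/p}
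\le e^{C(q)d/k}\bigl(\EE\,\cA_k(f_{a,b})^p\bigr)^{2/p},
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem A}

The real and imaginary parts of $f$ inherit its interaction order and its
homogeneity. We may therefore assume that $f$ is real and $\|f\|_\infty\le1$. By
\eqref{eq:apriori}, we may also assume that $d$ is large in terms of $q$. Put
\[
r_0=\lceil d/\sqrt{\log d}\,\rceil,\qquad\epsilon_d=\log d/\sqrt{\log\log d}.
\]
A $\mathrm{Bin}(r,1/2)$ variable is at least $r/4$ with probability at least $1/2$.
Summing Lemma~\ref{lem:pairs} over $k\ge r_0/4$ gives
\[
\sum_{r\ge r_0}\mathcal N_r^2\le e^{C(q)\sqrt{\log d}}\,\EE\sum_{k\ge r_0/4}\cA_k(f_{a,b})^2 .
\]
The operator $T_{1-1/(2d)}$ lowers each $\cA_k$, $k\le d$, by a factor of at most two.
Theorem~B and Lemma~\ref{lem:bernstein} now give
\begin{equation}\label{eq:high}
\Bigl(\sum_{r\ge r_0}\cA_r(f)^2\Bigr)^{1/2}\le\frac\Lambda d\,e^{C(q)\epsilon_d},
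\end{equation}
where $\Lambda=Cqd\log(ed)$ in the homogeneous case and $\Lambda=Cd^{3/2}$ in general.
This proves \eqref{eq:A1}.

For \eqref{eq:A2}, use $p_r\le p_d$ and H\"older's inequality over the levels. The
$\ell_{p_d}$ norm of the coefficients with $s(\alpha)\ge r_0$ is at most $d^{1/(2d)}$
times the left side of \eqref{eq:high}. The other coefficients have $\ell_2$ norm at
most one. By \eqref{eq:apriori}, their $\ell_{p_{r_0}}$ norm is at most $d^{C(q)}$.
Interpolation bounds their $\ell_{p_d}$ norm by
$d^{C(q)r_0/d}\le e^{C(q)\epsilon_d}$. This completes the proof of Theorem~A.

\subsection{Proof of Corollary~\ref{cor:main}}

Theorem~B of \cite{BNPR} states that, for $p\ge2d$,
\[
\mathsf H_{d,p}(\Phi)\le\mathsf B_d^{=}(\Omega,\Phi)^{1-2d/p}
\Bigl(\pi\sqrt{(q-1)d}\,(2d-1)\,e^{2\gamma_q(d-1)}\Bigr)^{2d/p}.
\]
The second factor is at most $\exp(C(q)d^2/p)$, so (1) follows from \eqref{eq:A1}.

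For (2), put $\mathsf B=\mathsf B_d^{=}(\Omega,\Phi)$ and keep the coefficients of
modulus at least $\delta=\varepsilon^{d+1}\mathsf B^{-d}$. There are at most
$(\mathsf B/\delta)^{p_d}=(\mathsf B/\varepsilon)^{2d}$ of them. The squares of the
others sum to at most $\delta^{2-p_d}\mathsf B^{p_d}=\varepsilon^2$. Now apply
\eqref{eq:A1}.

\end{document}
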